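\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CalO}{\mathcal{O}}
\newcommand{\Ball}{\mathcal{U}}
\newcommand{\Hull}{\mathcal{P}}
\newcommand{\Diff}{\mathcal{D}}
\newcommand{\Loss}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TPCA}{\mathrm{TPCA}}

\begin{document}

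\title{The optimal rate of polynomial-time\\ sampling recovery for the Barron space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Barron functions on the $d$-dimensional unit cube are determined by $m$ well-chosen
  point values up to an $L^2$ error of roughly $m^{-1/2}$.
  The known reconstruction methods, however, take time exponential in $d$.
  We ask which rate is possible if the running time is polynomial in $d$ and $m$
  and the constant in the error bound is polynomial in $d$.

  We give a reconstruction method that uses $\CalO(m^{3/2} \ln m)$ arithmetic operations
  and recovers all Barron functions of norm at most one, from a single set of $m$ points,
  with $L^2$ error
  \[
    \lesssim d^{7/4} \cdot \bigl(\ln (e+m)\bigr)^{15/4} \cdot m^{-1/4} .
  \]
  Conversely, every polynomial-time method with an exponent larger than $1/4$,
  even an adaptive and randomized one using exact function values,
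  yields a polynomial-time algorithm for tensor PCA below its conjectured threshold.
  Hence, under the tensor PCA conjecture, the optimal dimension-independent exponent
  drops from $1/2$ to exactly $1/4$ when polynomial running time is required.
  This holds for every smoothness $\sigma > 0$ and in every $L^p$ with $1 \leq p \leq 2$.
\end{abstract}

\section{Introduction}

Barron \cite{Barron93,Barron94} proved that functions whose Fourier transform has a finite
first absolute moment can be approximated by neural networks, and learned from samples,
at rates that do not deteriorate with the dimension $d$.
His learning bound has order $m^{-1/4}$ in $L^2$, up to a logarithm,
where $m$ is the number of samples.
Answering a question from \cite{BBDP}, Voigtlaender \cite{Voigtlaender} found the best rate
for freely chosen sampling points.
For smoothness $\sigma$ it is $m^{-1/2 - \sigma/d}$, again up to logarithms.

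These results show that few samples contain enough \emph{information}.
They do not show that the information can be extracted.
To reach the accuracy $\eps$, the method in \cite{Voigtlaender} solves $\ell^1$ minimization
problems with about $\eps^{-d/\sigma}$ unknowns,
and Barron's estimator requires the global minimum of a non-convex function.
The recent survey \cite[Section~8]{KriegUllrich} points out the same obstacle for classes
with summable Fourier coefficients, and asks whether the polynomial sample bounds
can be matched by a polynomial running time.
Whether Barron functions escape the curse of dimensionality therefore depends on
the following question:
\begin{equation}
  \tag{$\ast$}\label{eq:Question}
  \parbox{\dimexpr\linewidth-4em}{%
    Can Barron functions be recovered from $m$ chosen point samples in time polynomial
    in $d$ and $m$, at a rate independent of $d$? If so, what is the best such rate?}
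\end{equation}

We show that such a recovery is possible, at the rate $m^{-1/4}$.
We also show that this rate is optimal under a standard hypothesis
of average-case complexity theory.

\subsection{Definition of the recovery problem and of tensor PCA}

Throughout, $\Omega = \Omega_d := [-\frac12,\frac12]^d$.
We use the Barron spaces and sampling numbers of \cite{Voigtlaender}.

\begin{definition}
  For $\sigma > 0$, the norm $\|f\|_{B^\sigma}$ of $f : \Omega \to \R$ is the infimum of
  $\int_{\R^d} (1+|\xi|)^\sigma |F(\xi)| \, d\xi$ over all $F \in L^1(\R^d;\CC)$ with
  \[
    f(x) = \int_{\R^d} F(\xi) \, e^{2\pi \ii \langle x,\xi\rangle} \, d\xi
    \qquad \forall \, x \in \Omega .
  \]
  We set $\Ball_d^\sigma := \{ f : \|f\|_{B^\sigma} \leq 1 \}$ and
  \[
    s_m(B^\sigma(\Omega);L^p)
    := \inf_{x_1,\dots,x_m \in \Omega} \; \inf_{T : \R^m \to L^p} \; \sup_{f \in \Ball_d^\sigma}
       \| f - T(f(x_1),\dots,f(x_m)) \|_{L^p} .
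  \]
\end{definition}

Running times refer to the real number model.
Arithmetic operations, square roots, comparisons, function evaluations,
and draws of uniform or standard normal random variables each take one step.

\begin{definition}\label{def:Scheme}
  A \emph{polynomial-time scheme} $A$ for $B^\sigma$ consists of two programs.
  The first receives $d,m \in \N$, evaluates $f$ in at most $m$ points of $\Omega_d$,
  and returns a list of numbers. It may be adaptive and randomized.
  The second is deterministic and has no access to $f$.
  From this list and a point $x \in \Omega_d$ it computes a number $A_{d,m}(f)(x)$.
  For $f \in \Ball_d^\sigma$, both must stop after a number of steps
  bounded by a fixed polynomial in $d$ and $m$.

  The scheme has \emph{exponent $\alpha$ in $L^p$} if there is $C > 0$ with
  \begin{equation}\label{eq:Exponent}
    \sup_{f \in \Ball_d^\sigma} \EE \, \| f - A_{d,m}(f) \|_{L^p}
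    \leq C \cdot d^C \cdot m^{-\alpha}
    \qquad \forall \, d,m \in \N .
  \end{equation}
  We write $\alpha^{\mathrm{poly}}(\sigma,p)$ for the supremum of the exponents of all
  polynomial-time schemes, and $\alpha^{\mathrm{all}}(\sigma,p)$ for the supremum of all $\alpha$
  for which $s_m(B^\sigma(\Omega_d);L^p)$ satisfies a bound of the form \eqref{eq:Exponent}.
\end{definition}

Our lower bound is a reduction from tensor principal component analysis \cite{RichardMontanari}.
Let $W \in (\R^n)^{\otimes k}$ have independent standard normal entries,
and let $u \in \{\pm1\}^n$ be uniformly distributed and independent of $W$.
The problem $\TPCA(k,a)$ is to distinguish between
\[
  T = W \qquad \text{and} \qquad T = W + n^{-a} \, u^{\otimes k} ,
\]
given $T$, with both error probabilities tending to zero as $n \to \infty$.
With unlimited time this is possible for $a < (k-1)/2$.
Polynomial-time algorithms are known for $a < k/4$; see \cite{RichardMontanari,HSS}.

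\begin{conjecture}[Tensor PCA conjecture]\label{conj:TPCA}
  For $k \geq 3$ and $a > k/4$, no randomized algorithm solves $\TPCA(k,a)$
  in time polynomial in $n$.
\end{conjecture}

This conjecture is supported by lower bounds for sum-of-squares relaxations
and for low-degree polynomials \cite{HKPRSS,KWB}, and by reductions from variants of planted clique
and from noisy $k$-XOR \cite{BrennanBresler,BreslerHarbuzova}.
We read it in the same real number model as Definition~\ref{def:Scheme}.

\subsection{Main result}

\begin{theorem}\label{thm:Main}
  For every $\sigma > 0$ there is $C = C(\sigma) > 0$ such that the following hold.
  \begin{enumerate}
    \item[(a)] There is a polynomial-time scheme $A$ that satisfies,
          for all $d,m \in \N$ and $p \in [1,\infty)$,
          \[
            \EE \sup_{f \in \Ball_d^\sigma} \| f - A_{d,m}(f) \|_{L^p}
            \leq C \cdot \bigg( \frac{d^7 \, \ln^{15}(e+m)}{m} \bigg)^{\frac{1}{2\max\{p,2\}}} .
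          \]

    \item[(b)] For all $d,m \in \N$ and $p \in [1,\infty)$,
          \[
            s_m(B^\sigma(\Omega_d);L^p)
            \leq C \cdot \bigg( \frac{d \, \ln^{5}(e+m)}{m} \bigg)^{\frac{1}{\max\{p,2\}}} .
          \]

    \item[(c)] Suppose that a polynomial-time scheme for $B^\sigma$ has exponent $\alpha$ in $L^1$,
          and let $0 < \beta < \min\{\alpha,\frac12\}$.
          Then $\TPCA(k,\lceil \beta k \rceil)$ can be solved in polynomial time
          for all sufficiently large $k$.
  \end{enumerate}
  Consequently, for $p \in [1,2]$ we have $\alpha^{\mathrm{all}}(\sigma,p) = \frac12$
  and $\alpha^{\mathrm{poly}}(\sigma,p) \geq \frac14$.
  If Conjecture~\ref{conj:TPCA} holds, then
  \[
    \alpha^{\mathrm{poly}}(\sigma,p) = \tfrac14
    \qquad \forall \, \sigma > 0 \text{ and } p \in [1,2] .
  \]
\end{theorem}

\begin{remark*}
  1) Up to logarithms and powers of $d$, the $L^2$ accuracy $\eps$ thus costs $\eps^{-2}$ samples
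  if time is free. Under the conjecture, it costs $\eps^{-4}$ samples in polynomial time.
  Parts (a), (b), and (c) themselves are unconditional.

  \smallskip
  2) The scheme in (a) is non-adaptive, and it uses randomness only to draw the sampling points.
  Since the supremum is inside the expectation, one draw serves all $f$ at once.
  The reconstruction takes $\CalO(m^{3/2}\ln(e+m))$ operations,
  and one evaluation of the result takes $\CalO(m)$.
  It is also stable under errors in the samples; see Proposition~\ref{prop:Decoder}.

  \smallskip
  3) The exponents $\frac12$ and $\frac14$ are the same for shallow ReLU networks
  of arbitrary width with bounded weights; see Appendix~\ref{sub:OtherClasses}.
  There we also obtain a polynomial running time for the Wiener-type class of \cite{Krieg}.

  \smallskip
  4) Our reconstruction is a product of matrices and not a shallow network,
  and it relies on the freedom to choose the points.
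  For $2 < p < \infty$, the theorem only places $\alpha^{\mathrm{poly}}(\sigma,p)$
  between $\frac{1}{2p}$ and (conditionally) $\frac14$. We do not know the exact value.
\end{remark*}

\begin{proof}
  Parts (a) and (b) are proved in Section~\ref{sub:UpperProof},
  and Part (c) in Section~\ref{sec:Lower}.
  By \cite[Theorem~1.4]{Voigtlaender}, we have
  $s_m(B^\sigma(\Omega_d);L^p) \geq c(d,\sigma) \, m^{-1/2-\sigma/d}$ for $p \in [1,2]$.
  Since $d$ is arbitrary, this gives $\alpha^{\mathrm{all}}(\sigma,p) \leq \frac12$.
  The remaining assertions follow from (a)--(c) and $\|\cdot\|_{L^1} \leq \|\cdot\|_{L^p}$.
\end{proof}

\subsection{Discussion of related work}

\subsubsection{Results related to sampling numbers}

The use of $\ell^1$ minimization in \cite{Voigtlaender} was developed into a general method
in \cite{JUV}.
Sample bounds with polynomial dependence on $d$ were then obtained for Wiener-type classes
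\cite{Krieg,MSU} and for Barron-type classes defined by a Riesz basis \cite{SUV}.
Part (b) of Theorem~\ref{thm:Main} is the analogue of these bounds for $B^\sigma$;
we include it for comparison.
The decoders in these works act on spaces of dimension exponential in $d$.

\subsubsection{Results related to efficient algorithms}

Functions on $\{0,1\}^d$ with a small $\ell^1$ norm of the Walsh coefficients
can be learned from queries in polynomial time \cite{KM}.
This uses that the frequencies are characters of the domain, which fails for Barron functions.
With queries and under Gaussian inputs, shallow ReLU networks can be learned in time polynomial
in their width \cite{CKM}, and functions of a few linear forms can be learned agnostically
in time polynomial in $d$ but exponential in a power of $1/\eps$ \cite{DKKTZ}.
Recently, ReLU networks with \emph{positive} outer weights were shown to be learnable
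in polynomial time from Gaussian samples \cite{DDWZ,Zheng}.
None of these results covers the Barron ball.

Sampling along prefixes and suffixes, as we do, is familiar from tensor train
cross approximation \cite{OT} and from the learning of multiplicity automata \cite{BBBKV}.
Treating binary digits as variables is the quantization idea of \cite{Khoromskij}.
Sweeps through the variables also underlie the tomography of matrix product states
\cite{Cramer} and its agnostic versions \cite{Bakshi,ArunachalamDutt},
which use copies of a quantum state instead of function values.
Our set $\Hull_L$ below is the real unit ball of the ``phase weight'' of \cite{EH},
where it is used for learning from random examples in subexponential time.

\subsubsection{Results related to computational lower bounds}

Gaps between information and computation are known in restricted models of computation
for tensor completion from random entries \cite{BarakMoitra}
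and for random tensor decomposition \cite{Wein}.
In our problem the algorithm chooses its measurements adaptively and sees them without noise.
Our reduction uses an idea of Nagda and Raghavendra \cite{NR}, developed for planted clique:
a noise operator turns a small advantage that is not explained by low-degree polynomials
into a large one.
We also use the classical device of two priors with matching moments; see e.g.\ \cite{LNS}.

\subsection{Proof techniques and structure of the paper}

Section~\ref{sec:Upper} contains the upper bounds.
In binary digits, a Barron function becomes a function on $\{0,1\}^L$ with $L \approx d \ln m$.
We draw $n$ random strings and sample at all points obtained by joining a prefix of one
to a suffix of another. This costs $m \approx L n^2$ samples.
For each digit we solve a Procrustes problem, which produces a contraction
that moves the cut by one position.
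The main point is that the residual of this problem is controlled by a discretization
inequality for the $L^2$ norm, and so has order $n^{-1/2} \approx m^{-1/4}$.
Since the matrices are contractions, the $L$ errors only add up.

Section~\ref{sec:Lower} contains the reduction.
We identify tensors with $N$ entries with multilinear polynomials.
After a truncation, rank-one tensors give functions of small Barron norm,
whereas a Gaussian tensor gives a function that cannot be recovered from $o(N)$ samples.
We connect these two cases by a long chain of random functions.
Each step trades a rank-one term of size about $\lambda$ for a little Gaussian noise,
and the chain starts from a function of Barron norm about $1/\lambda$.
The sizes of the terms are drawn according to the weights of a high-order finite difference,
so that a step is almost invisible to low-degree polynomials.
A good recovery scheme does see the steps, and we turn this into a test for tensor PCA.

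The proof of the discretization inequality and the transfer to other function classes
are given in Appendix~\ref{sec:Appendix}.

\subsection{Notation}

The imaginary unit is $\ii$, and $|\cdot|$ is the Euclidean norm of a vector or tensor.
For matrices, $\|\cdot\|$, $\|\cdot\|_F$, and $\|\cdot\|_*$ are the operator norm,
the Frobenius norm, and the sum of the singular values.
For $c \in \R$ we set $c^\pm := \max\{\pm c, 0\}$.
For $z \in \{0,1\}^L$ we write $z_{\leq t} := (z_1,\dots,z_t)$, and similarly $z_{<t}$ and $z_{>t}$.
Given a scalar- or vector-valued function $h$ on $\{0,1\}^L$ and a tuple
$X = (z^1,\dots,z^n)$ of points in $\{0,1\}^L$, we put
\[
  \|h\|_2^2 := 2^{-L} \sum_{z \in \{0,1\}^L} |h(z)|^2
  \qquad \text{and} \qquad
  \|h\|_X^2 := \frac1n \sum_{i=1}^n |h(z^i)|^2 .
\]
A function of some of the digits is also regarded as a function on $\{0,1\}^L$.

\section{Upper bounds}\label{sec:Upper}

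We first pass to the discrete cube, then construct the reconstruction map there,
and finally return to $\Omega$.

\subsection{Discretization}

Let $\Hull_L$ be the convex hull of the functions
\[
  \{0,1\}^L \to \R, \qquad z \mapsto \cos(\vartheta + \langle \theta,z\rangle)
  \qquad (\vartheta \in \R, \ \theta \in \R^L) .
\]
These functions form a compact symmetric subset of a finite-dimensional space.
Hence $\Hull_L$ is compact and symmetric as well.
For $X = (z^1,\dots,z^n)$, define
\[
  \Delta(X) := \sup_{h \in \Hull_L} \big| \, \|h\|_X - \|h\|_2 \, \big| .
\]
The next lemma is a variant of known restricted isometry estimates \cite{RV,HR}.
We prove it in Appendix~\ref{sub:DiscretizationProof}.

\begin{lemma}\label{lem:Discretization}
  If $z^1,\dots,z^n$ are independent and uniform in $\{0,1\}^L$, then
  $\EE \, \Delta(X) \leq C \sqrt{L/n} \cdot \ln^2(e+n)$ with an absolute constant $C$.
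\end{lemma}

The quantity $\Delta(X)$ also controls vector-valued functions.

\begin{lemma}\label{lem:Vector}
  Let $H(z) = \sum_\nu a_\nu \operatorname{Re} \big( v_\nu \, e^{\ii \langle \theta_\nu,z\rangle} \big)$
  be a finite sum with $a_\nu \geq 0$, $\theta_\nu \in \R^L$, and $v_\nu \in \CC^K$. Then
  $\big| \|H\|_X - \|H\|_2 \big| \leq \Delta(X) \sum_\nu a_\nu |v_\nu|$.
\end{lemma}

\begin{proof}
  The $j$-th coordinate $H_j$ lies in $\kappa_j \Hull_L$, where
  $\kappa_j := \sum_\nu a_\nu |v_{\nu,j}|$.
  By the triangle inequality in $\R^K$, used twice,
  \[
    \big| \|H\|_X - \|H\|_2 \big|
    \leq \Big( \sum_j \big( \|H_j\|_X - \|H_j\|_2 \big)^2 \Big)^{1/2}
    \leq \Delta(X) \, |\kappa|
    \leq \Delta(X) \sum_\nu a_\nu |v_\nu| . \qedhere
  \]
\end{proof}

\subsection{Reconstruction on the discrete cube}

For $M \in \R^{n \times n}$ and $M' \in \R^{2n \times n}$, let
\[
  \delta(M,M') := \max \Big( \sum_{j=1}^n \big( |M' v_j| - |M v_j| \big)^2 \Big)^{1/2} ,
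\]
where the maximum is over all orthonormal bases $v_1,\dots,v_n$ of $\R^n$.
This quantity is $1$-Lipschitz in each argument with respect to $\|\cdot\|_F$.
The following lemma shows that it bounds the residual of a Procrustes problem.
Step~1 of the proof is the argument of Fuchs and Caves \cite{FuchsCaves}
for the fidelity of quantum states, and Step~2 is the Newton--Schulz iteration.

\begin{lemma}\label{lem:Procrustes}
  If $\|M\|_F, \|M'\|_F \leq 1$, then one can compute with $\CalO(n^3 \ln(2n))$ operations
  a matrix $V \in \R^{2n \times n}$ such that
  \[
    \|V\| \leq 1
    \qquad \text{and} \qquad
    \|M' - V M\|_F \leq \delta(M,M') + n^{-1/2} .
  \]
\end{lemma}

\begin{proof}
  \textbf{Step~1 (A suitable basis):}
  Let $B := M' M^\top$. We claim that
  \begin{equation}\label{eq:FuchsCaves}
    \|M'\|_F^2 + \|M\|_F^2 - 2 \|B\|_* \leq \delta(M,M')^2 .
  \end{equation}
  By continuity, we may assume that $P := M^\top M$ and $Q := M'^\top M'$ are invertible.
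  The positive definite matrix $T := P^{-1/2} (P^{1/2} Q P^{1/2})^{1/2} P^{-1/2}$
  satisfies $TPT = Q$.
  Moreover $\tr(TP) = \|B\|_*$, because $P^{1/2} Q P^{1/2}$ and $B^\top B = M Q M^\top$
  have the same eigenvalues.
  Choose an orthonormal basis with $T v_j = t_j v_j$.
  Then $|M' v_j| = t_j |M v_j|$, and hence
  \[
    \sum_j \big( |M' v_j| - |M v_j| \big)^2
    = \sum_j (t_j - 1)^2 \langle P v_j, v_j \rangle
    = \tr Q + \tr P - 2 \tr (TP) .
  \]
  This proves \eqref{eq:FuchsCaves}.

  \medskip\noindent
  \textbf{Step~2 (Computing $V$):}
  Set $B_0 := B$ and $B_{j+1} := \frac12 B_j (3I - B_j^\top B_j)$.
  Each iteration keeps the singular vectors and applies $\varphi(s) := s(3-s^2)/2$
  to the singular values. These lie in $[0,1]$, and $\varphi([0,1]) = [0,1]$.
  For $s \in (0,1]$,
  \[
    \frac{1-\varphi(s)}{\varphi(s)}
    = \frac{2-s-s^2}{3-s^2} \cdot \frac{1-s}{s}
    \leq \frac23 \cdot \frac{1-s}{s} ,
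  \]
  so the $j$-th iterate satisfies $s \cdot (1-\varphi^{\circ j}(s)) \leq (2/3)^j$.
  Thus $\|B_j\| \leq 1$ and $\tr(B_j^\top B) \geq \|B\|_* - n (2/3)^j$.
  Take $V := B_j$ for the least $j$ with $2n (2/3)^j \leq 1/n$. Then
  \[
    \|M' - VM\|_F^2
    \leq \|M'\|_F^2 + \|M\|_F^2 - 2 \tr(V^\top B)
    \leq \delta(M,M')^2 + 1/n . \qedhere
  \]
\end{proof}

Given $X = (z^1,\dots,z^n)$, we sample on the set
\[
  X^\sharp := \big\{ (z^i_{<t}, c, z^j_{>t}) \; : \;
                     1 \leq t \leq L, \ 1 \leq i,j \leq n, \ c \in \{0,1\} \big\} ,
\]
which has at most $2Ln^2$ elements.
The next result is deterministic and holds for every $X$.

\begin{proposition}\label{prop:Decoder}
  Given $X$ and data $\widetilde{h} : X^\sharp \to [-1,1]$, one can compute with
  $\CalO(L n^3 \ln(2n))$ operations a description of a function $g : \{0,1\}^L \to \R$
  which can be evaluated with $\CalO(Ln^2)$ operations and has the following property:
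  If $h \in \Hull_L$ and $|h - \widetilde{h}| \leq \zeta$ on $X^\sharp$, then
  \[
    \|h - g\|_2 \leq L \cdot \big( 4 \, \Delta(X) + n^{-1/2} + 5 \zeta \big) .
  \]
\end{proposition}

\begin{proof}
  Write $\Delta := \Delta(X)$ and
  $h(z) = \sum_\nu a_\nu \cos(\vartheta_\nu + \langle \theta_\nu,z\rangle)$
  with $a_\nu \geq 0$ and $\sum_\nu a_\nu = 1$.

  \medskip\noindent
  \textbf{Step~1 (Constructing $g$):}
  For $y \in \{0,1\}^{L-t}$, define the column vectors
  \begin{align*}
    F_t(y)  &:= n^{-1/2} \big( h(z^i_{\leq t}, y) \big)_{i} \in \R^n
            && (0 \leq t \leq L), \\
    F_t'(y) &:= (2n)^{-1/2} \big( h(z^i_{<t}, c, y) \big)_{(i,c)} \in \R^{2n}
            && (1 \leq t \leq L) .
  \end{align*}
  For $t \geq 1$, let $M_t$ and $M_t'$ be the matrices whose $j$-th columns are
  $n^{-1/2} F_t(z^j_{>t})$ and $n^{-1/2} F_t'(z^j_{>t})$.
  These matrices, and the constant vector $F_L$, involve only values of $h$ on $X^\sharp$.
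  Let $\widetilde{M}_t$, $\widetilde{M}_t'$, and $\widetilde{F}_L$ be formed with $\widetilde{h}$
  instead. Each has Frobenius norm at most $1$ and is within $\zeta$ of its exact counterpart.

  Apply Lemma~\ref{lem:Procrustes} to $(\widetilde{M}_t,\widetilde{M}_t')$ to get $V_t$.
  For a matrix or vector with rows indexed by $(i,c)$, a superscript $(c)$
  denotes the block of the $n$ rows with that value of $c$.
  Define row vectors by
  \[
    w_0 := n^{-1/2} (1,\dots,1),
    \qquad
    w_t(z_{\leq t}) := \sqrt2 \; w_{t-1}(z_{<t}) \, V_t^{(z_t)} ,
  \]
  and set $g(z) := w_L(z) \, \widetilde{F}_L$. The operation counts are as claimed.

  \medskip\noindent
  \textbf{Step~2 (The errors add up):}
  We have $\|w_t \, v\|_2 \leq |v|$ for all $v \in \R^n$.
  This is clear for $t = 0$, and it follows inductively from
  \[
    \|w_t \, v\|_2^2 = \sum_{c=0}^1 \| w_{t-1} V_t^{(c)} v \|_2^2 \leq |V_t v|^2 \leq |v|^2 .
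  \]
  Let $g_t(z) := w_t(z_{\leq t}) F_t(z_{>t})$.
  Then $g_0 = h$ and $\|g_L - g\|_2 \leq \zeta$.
  Put $E_t := F_t' - V_t F_t$.
  Since $F_{t-1}(c,y) = \sqrt2 \, F_t'(y)^{(c)}$, we have
  \[
    g_{t-1}(z) - g_t(z) = \sqrt2 \; w_{t-1}(z_{<t}) \, E_t(z_{>t})^{(z_t)} .
  \]
  Averaging the square first over $z_{<t}$ and then over the other digits shows that
  $\|g_{t-1} - g_t\|_2 \leq \|E_t\|_2$. Therefore
  \begin{equation}\label{eq:Telescope}
    \|h - g\|_2 \leq \zeta + \sum_{t=1}^L \|E_t\|_2 .
  \end{equation}

  \medskip\noindent
  \textbf{Step~3 (Discretizing the suffix):}
  Both $F_t$ and $F_t'$ have the form in Lemma~\ref{lem:Vector},
  with weights $a_\nu$, frequencies $(\theta_\nu)_{>t}$, and complex unit vectors.
  As $\|V_t\| \leq 1$, the function $E_t$ has this form with vectors of norm at most $2$. Hence
  \begin{equation}\label{eq:Suffix}
    \begin{split}
      \|E_t\|_2
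      \leq 2\Delta + \|E_t\|_X
      & =    2\Delta + \|M_t' - V_t M_t\|_F \\
      & \leq 2\Delta + 2\zeta + \delta(\widetilde{M}_t,\widetilde{M}_t') + n^{-1/2} \\
      & \leq 2\Delta + 4\zeta + \delta(M_t,M_t') + n^{-1/2} .
    \end{split}
  \end{equation}

  \medskip\noindent
  \textbf{Step~4 (Discretizing the prefix):}
  Fix $t$, and let $b_\nu \in \CC^n$ be the unit vector with entries
  $n^{-1/2} \exp(\ii \langle (\theta_\nu)_{>t}, z^j_{>t} \rangle)$.
  For $v \in \R^n$, the function
  \[
    h_v(z) := n^{-1/2} \sum_{j=1}^n v_j \, h(z_{\leq t}, z^j_{>t})
  \]
  belongs to $\kappa(v) \Hull_L$, where $\kappa(v) := \sum_\nu a_\nu |b_\nu^\top v|$.
  So do the two functions $h_v^0$ and $h_v^1$ obtained by fixing $z_t = 0$ and $z_t = 1$.
  By definition,
  \[
    |M_t v| = \|h_v\|_X,
    \qquad
    |M_t' v|^2 = \frac12 \sum_{c=0}^1 \|h_v^c\|_X^2 ,
    \qquad
    \|h_v\|_2^2 = \frac12 \sum_{c=0}^1 \|h_v^c\|_2^2 .
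  \]
  Thus $|M_t v|$ and $|M_t' v|$ are both within $\Delta \, \kappa(v)$ of $\|h_v\|_2$.
  If $v$ runs through an orthonormal basis, then Jensen's inequality gives
  $\sum_v \kappa(v)^2 \leq \sum_\nu a_\nu |b_\nu|^2 = 1$.
  Hence $\delta(M_t,M_t') \leq 2\Delta$.
  Together with \eqref{eq:Telescope} and \eqref{eq:Suffix}, this proves the claim.
\end{proof}

\subsection{Proof of Parts (a) and (b) of Theorem~\ref{thm:Main}}\label{sub:UpperProof}

In this subsection, $C$ depends only on $\sigma$.

\medskip\noindent
\textbf{Step~1 (Binary digits):}
Let $\gamma := \min\{\sigma,1\}$,
$\ell := \lceil 2/\gamma \rceil \lceil \log_2(m+1) \rceil$, and $L := d \, \ell$,
so that $L \leq C d \ln(e+m)$.
Divide $\Omega$ into $2^L$ cubes of side length $2^{-\ell}$.
We index them by the binary digits $z \in \{0,1\}^L$ of their position,
so that the center $x(z)$ is an affine function of $z$.
Let $z(x)$ be the index of the cube containing $x$; it can be found with $L$ comparisons.

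Let $f \in \Ball_d^\sigma$. For every $\eps > 0$ we can write
\[
  f(x) = \int_{\R^d} |F(\xi)| \cos\big( 2\pi \langle x,\xi\rangle + \arg F(\xi) \big) \, d\xi
\]
with $\int (1+|\xi|)^\sigma |F(\xi)| \, d\xi \leq 1+\eps$.
Since $\Hull_L$ is closed, convex, and symmetric, the function $h_f(z) := f(x(z))$
lies in $\Hull_L$.
The same formula gives $|f| \leq 1$ and $|f(x) - f(x')| \leq 4\pi |x-x'|^\gamma$.
For $m \geq d$, this implies
\begin{equation}\label{eq:Rounding}
  |f(x) - h_f(z(x))| \leq 4\pi \big( \sqrt{d} \, 2^{-\ell} \big)^\gamma \leq 4\pi/m
  \qquad \forall \, x \in \Omega .
\end{equation}

\medskip\noindent
\textbf{Step~2 (Part (a)):}
If $m < 2L$, the scheme returns zero, and the bound holds for large $C$.
Otherwise, let $n := \lfloor \sqrt{m/(2L)} \rfloor$, draw $X$ as in Lemma~\ref{lem:Discretization},
and evaluate $f$ at the points $x(z)$ with $z \in X^\sharp$. There are at most $m$ of them.
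Compute $g$ by Proposition~\ref{prop:Decoder},
and let $A_{d,m}(f)(x)$ be the point of $[-1,1]$ closest to $g(z(x))$.
Since $Ln^2 \leq m$ and $Ln^3 \leq m^{3/2}$, this is a polynomial-time scheme.
By \eqref{eq:Rounding}, Proposition~\ref{prop:Decoder}, and Lemma~\ref{lem:Discretization},
\[
  \EE \sup_{f \in \Ball_d^\sigma} \|f - A_{d,m}(f)\|_{L^2}
  \leq C \, \frac{L^{3/2} \ln^2(e+m)}{n^{1/2}}
  \leq C \bigg( \frac{L^7 \ln^8(e+m)}{m} \bigg)^{1/4} .
\]
This proves (a) for $p \leq 2$.
The error is bounded by $2$ pointwise.
So the case $p > 2$ follows from
$\|\cdot\|_{L^p} \leq \|\cdot\|_{L^2}^{2/p} \|\cdot\|_{L^\infty}^{1-2/p}$
and Jensen's inequality.

\medskip\noindent
\textbf{Step~3 (Part (b)):}
We may assume $m \geq d$.
Fix $X = (z^1,\dots,z^m)$ with $\Delta(X) \leq C \sqrt{L/m} \, \ln^2(e+m)$.
Sample $f$ at the points $x(z^i)$, and return any $\widetilde{f} \in \Ball_d^\sigma$
with the same values.
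Then $f_0 := (f - \widetilde{f})/2 \in \Ball_d^\sigma$ satisfies $\|h_{f_0}\|_X = 0$.
Hence $\|f_0\|_{L^2} \leq \Delta(X) + 4\pi/m$.
This gives (b) for $p \leq 2$, and the case $p > 2$ follows as in Step~2.
\hfill$\square$

\section{Lower bounds}\label{sec:Lower}

We now prove Part (c) of Theorem~\ref{thm:Main}.
Let $A$ be a polynomial-time scheme that satisfies \eqref{eq:Exponent}
for $p = 1$ with a constant $C_0$, and let $0 < \beta < \min\{\alpha,\frac12\}$.
Fix any $k$ so large that, with $a := \lceil \beta k \rceil$,
\begin{equation}\label{eq:ChoiceOfK}
  2a + 3 \leq k
  \qquad \text{and} \qquad
  a + 4 + \lceil \sigma \rceil + C_0 < \alpha k .
\end{equation}
We will solve $\TPCA(k,a)$. The parameters of the reduction are
\begin{equation}\label{eq:Parameters}
  D := k+1, \quad N := n^D, \quad d := Dn, \quad m := n^k, \quad
  \lambda := n^{-a-2}, \quad r := 8D .
\end{equation}
By \eqref{eq:ChoiceOfK}, we have $\lambda^{-2} \leq N$.
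Throughout this section $n$ is sufficiently large.
Unless stated otherwise, the constants $c, C > 0$ and those in $\CalO(\cdot)$
may depend on $k$, $\sigma$, and $A$, but not on $n$.

\subsection{Preparations}

We identify $(\R^n)^{\otimes D}$ with $\R^N$, and write points of $\Omega_d$ as
$x = (x_1,\dots,x_D)$ with $x_b \in [-\frac12,\frac12]^n$.
For $u = (u_1,\dots,u_D)$ with $u_b \in \{\pm1\}^n$, let $\phi_u := u_1 \otimes \dots \otimes u_D$.
Whenever $u$ and $W$ are random, they are independent,
$u$ is uniform, and $W$ is standard Gaussian.

Fix a compactly supported, piecewise polynomial function
$\tau \in C^{\lceil\sigma\rceil+2}(\R)$ with $\tau(s) = s$ on $[-1,1]$.
With $R := \sqrt{n} \, \lceil \log_2 n \rceil$, define for $T \in \R^N$
\[
  P_T(x) := N^{-1/2} \langle T, x_1 \otimes \dots \otimes x_D \rangle ,
  \qquad
  \Phi_u(x) := N^{-1/2} \prod_{b=1}^D R \, \tau\Big( \frac{\langle u_b,x_b\rangle}{R} \Big) .
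\]
We call $x$ \emph{aligned with $u$} if $|\langle u_b,x_b\rangle| > R$ for some $b$. Clearly
\begin{equation}\label{eq:Aligned}
  \Phi_u(x) = P_{\phi_u}(x) \qquad \text{unless $x$ is aligned with $u$.}
\end{equation}
To estimate the Barron norms of these functions, we need a cutoff
whose cost is polynomial in $d$.

\begin{lemma}\label{lem:Cutoff}
  Let $d \in \N$ be arbitrary, and let $f : \Omega_d \to \R$ be given by
  $f(x) = \int e^{2\pi\ii\langle x,\xi\rangle} \, d\nu(\xi)$ for a complex measure $\nu$. Then
  \[
    \|f\|_{B^\sigma} \leq C_\sigma \, d^{1+\sigma/2} \int_{\R^d} (1+|\xi|)^\sigma \, d|\nu|(\xi) ,
  \]
  where $C_\sigma$ depends only on $\sigma$.
\end{lemma}

\begin{proof}
  Fix a smooth probability density $\kappa$ supported in $[-\frac12,\frac12]$.
  Set $\chi_0 := \frac{1}{2d} \mathbf{1}_{[-d,d]} * \mathbf{1}_{[-d-1,d+1]}$
  and $\chi := \chi_0 * \kappa$, so that $\chi = 1$ on $[-\frac12,\frac12]$.
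  By the Cauchy--Schwarz inequality and Plancherel's theorem,
  $\|\widehat{\chi}_0\|_{L^1} \leq \sqrt{1+1/d}$.
  Moreover, $|\widehat{\kappa}| \leq 1$, and $(1+|t|)^\sigma |\widehat{\kappa}(t)|$ is bounded.
  Since $(1+|\xi|)^\sigma \leq d^{\sigma/2} \sum_j (1+|\xi_j|)^\sigma$
  and $(1+1/d)^{d/2} \leq 2$, we get
  \[
    \int_{\R^d} (1+|\xi|)^\sigma \, |\widehat{\chi}^{\otimes d}(\xi)| \, d\xi
    \leq C_\sigma \, d^{1+\sigma/2} .
  \]
  The function $F := \nu * \widehat{\chi}^{\otimes d}$ represents $f$ on $\Omega_d$.
  The claim follows because the weight $(1+|\xi|)^\sigma$ is submultiplicative.
\end{proof}

Note that $\int (1+|t|)^\sigma |\widehat{\tau}(t)| \, dt < \infty$.
Fourier inversion in each factor represents $\Phi_u$ by the frequencies
$\xi = (t_b u_b / R)_{b=1}^D$, which satisfy $1+|\xi| \leq \prod_b (1+|t_b|)$.
The same argument applies to each monomial $\prod_b x_{b,i_b} = \prod_b \tau(x_{b,i_b})$ of $P_T$.
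Since $N^{-1/2} R^D = \lceil \log_2 n \rceil^D$, Lemma~\ref{lem:Cutoff} yields
\begin{equation}\label{eq:Norms}
  \|\Phi_u\|_{B^\sigma} \leq C n^{1+\sigma/2} \ln^D n ,
  \qquad
  \|P_T\|_{B^\sigma} \leq C n^{1+\sigma/2} N^{-1/2} \|T\|_{\ell^1} .
\end{equation}

The next lemma says that a small random rank-one term acts, to second order,
like additional Gaussian noise.

\begin{lemma}\label{lem:Gaussian}
  Let $q : \R^N \to [0,1]$ be measurable, and put
  $G(\mu) := \EE \, q(W + \mu\phi_u)$ and $\Gamma(s) := \EE \, q(sW)$.
  Then $G$ is smooth on $\R$ and $\Gamma$ is smooth on $(0,\infty)$.
  We have $\Gamma'(1) = G''(0)$ and $|G'''| \leq 3N^{3/2}$,
  as well as $|\Gamma'|, |\Gamma''| \leq 6N$ on $[1,\infty)$.
\end{lemma}

\begin{proof}
  Let $\mathrm{He}_j$ be the monic Hermite polynomials.
  Differentiating the Gaussian density and using $|\phi_u|^2 = N$, we find
  \begin{align*}
    G^{(j)}(\mu) & = N^{j/2} \, \EE \big[ q(W+\mu\phi_u) \,
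                       \mathrm{He}_j\big( N^{-1/2} \langle W,\phi_u\rangle \big) \big], \\
    \Gamma'(s)   & = s^{-1} \, \EE \big[ q(sW) \, (|W|^2 - N) \big], \\
    \Gamma''(s)  & = s^{-2} \, \EE \big[ q(sW) \big( (|W|^2-N)^2 - 3|W|^2 + N \big) \big] .
  \end{align*}
  This gives the bounds.
  The identity follows from $\mathrm{He}_2(t) = t^2 - 1$
  and $\EE_u \langle W,\phi_u\rangle^2 = |W|^2$.
\end{proof}

Finally, by Lagrange interpolation there are rational numbers $c_{-r},\dots,c_r$ such that
$\sum_i c_i \, g(i) = g''(0)$ for every polynomial $g$ of degree at most $2r$.
In particular $\sum_i c_i = 0$. For $\mu > 0$ and $G : \R \to \R$, we write
\[
  \Diff_\mu G := \mu^{-2} \sum_{|i| \leq r} c_i \, G(i\mu)
               = \mu^{-2} \sum_{0 < |i| \leq r} c_i \, \big( G(i\mu) - G(0) \big) .
\]
Thus $\Diff_\mu g = g''(0)$ for every $\mu$ and every polynomial $g$ of degree at most $2r$.

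\subsection{A criterion for solving tensor PCA}

For $\rho \in [-1,1]$, let $S_\rho \psi(T) := \EE \, \psi(\rho T + \sqrt{1-\rho^2} \, W')$
be the Ornstein--Uhlenbeck operator, where $W'$ is standard Gaussian.
It multiplies the Hermite component of degree $j$ by $\rho^j$.
Borell's reverse hypercontractive inequality \cite{Borell} states that
$\|S_\rho \psi\|_{p_2} \geq \|\psi\|_{p_1}$ with respect to the Gaussian measure,
whenever $\psi \geq 0$, $p_2 < p_1 < 1$, and $0 \leq \rho \leq \sqrt{(1-p_1)/(1-p_2)}$.
We need the case $p_1 = \rho = \frac12$ and $p_2 = -1$.
For $0 \leq \psi \leq 1$ it gives
\begin{equation}\label{eq:Borell}
  \EE \, \frac{1}{S_{1/2}\psi(W)}
  \leq \big( \EE \sqrt{\psi(W)} \big)^{-2}
  \leq \big( \EE \, \psi(W) \big)^{-2} .
\end{equation}
As a consequence, a test that rarely succeeds is good enough,
provided that its false alarms are much rarer still.

\begin{lemma}\label{lem:Amplify}
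  Suppose that a randomized polynomial-time test on $(\R^n)^{\otimes k}$
  accepts $W$ with probability at most $N^{-14}$, and accepts
  $W + \frac12 n^{-a} u_1 \otimes \dots \otimes u_k$ with probability at least $N^{-6}$,
  for all large $n$.
  Then $\TPCA(k,a)$ can be solved in polynomial time.
\end{lemma}

\begin{proof}
  Modify the test so that it first multiplies its input entrywise by
  $s_1 \otimes \dots \otimes s_k$, with independent uniform $s_b \in \{\pm1\}^n$.
  Let $\psi(T)$ be the probability that the modified test accepts $T$.
  Then $\EE \, \psi(W) \leq N^{-14}$.
  For every fixed $v \in \{\pm1\}^n$, the function
  $\psi_v(w) := \psi(w + \frac12 n^{-a} v^{\otimes k})$ satisfies $\EE \, \psi_v(W) \geq N^{-6}$.

  Given $T$, run the modified test $N^{13}$ times on $\frac12 T + \frac{\sqrt3}{2} W'$,
  with fresh $W'$ and fresh randomness each time. Accept if at least one run accepts.
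  For $T = W$ this happens with probability at most $1/N$.
  For $T = W + n^{-a} v^{\otimes k}$, the runs are independent given $W$,
  and each accepts with probability $S_{1/2}\psi_v(W)$.
  By the inequality $(1-t)^{N^{13}} \leq 1/(N^{13} t)$ and \eqref{eq:Borell},
  all of them reject with probability at most $N^{-13} N^{12} = 1/N$.
\end{proof}

\begin{proposition}\label{prop:Criterion}
  Let $\mathcal{B}$ be a randomized polynomial-time algorithm which, on input $T \in \R^N$,
  returns a number in $[0,1]$ and a list of at most $m+1$ points of $\Omega_d$.
  For the input $W + \mu\phi_u$, let $G(\mu)$ be the expectation of the number,
  and let $\omega(\mu)$ be the probability that a listed point is aligned with $u$.
  Suppose that for each large $n$ at least one of the following holds:
  \[
    \text{(i)} \ \ |G''(0) - \Diff_\lambda G| \geq N^{-1/4} ,
    \qquad\quad
    \text{(ii)} \ \ \max_{|i| \leq r} \omega(i\lambda) \geq N^{-2} .
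  \]
  Then $\TPCA(k,a)$ can be solved in polynomial time.
\end{proposition}

\begin{proof}
  We construct a test as in Lemma~\ref{lem:Amplify},
  and refer to the two inputs in that lemma as the null case and the planted case.

  \medskip\noindent
  \textbf{Step~1 (Adding a known factor):}
  Given $b \in \{1,\dots,D\}$, draw $v \in \{\pm1\}^n$ uniformly.
  Let $\iota : (\R^n)^{\otimes k} \to \R^N$ be the isometry that inserts $v/\sqrt{n}$
  as the $b$-th factor. From the input $T$ of order $k$, form
  \[
    T^{(b)} := \iota T + (I - \iota\iota^\top) W'
  \]
  with a fresh standard Gaussian $W' \in \R^N$.
  In the null case, $T^{(b)}$ is standard Gaussian and independent of $v$.
  In the planted case, $(T^{(b)},v)$ has the law of $(W + \lambda_0 \phi_u, u_b)$,
  where $\lambda_0 := \frac12 n^{-a-1/2}$.
  Replacing $T^{(b)}$ by $\rho T^{(b)} + \sqrt{1-\rho^2} \, W''$, with a fresh $W''$,
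  turns $\lambda_0$ into $\rho\lambda_0$ and does not change the null case.
  Note that $r\lambda/\lambda_0 \leq 1/n$.

  \medskip\noindent
  \textbf{Step~2 (A test for (i)):}
  Let $q(T)$ be the expectation of the number returned by $\mathcal{B}$ on input $T \in \R^N$.
  Put $\lambda' := N^{-2} \leq \lambda$ and
  \[
    Q := \lambda^{-2} \sum_{|i| \leq r} c_i \, S_{i\lambda/\lambda_0} q
         \; - \; (\lambda')^{-2} \sum_{|i| \leq r} c_i \, S_{i\lambda'/\lambda_0} q .
  \]
  Then $|Q| \leq CN^4$.
  Estimate each term of $Q(T^{(1)})$ by an average of $N^{11}$ independent runs of $\mathcal{B}$.
  By Hoeffding's inequality, the resulting estimate $\widehat{Q}$ satisfies
  $|\widehat{Q} - Q(T^{(1)})| \leq 1/N$, except with probability $Ce^{-cN}$.
  The first test accepts if $|\widehat{Q}| \geq 2/N$.

  The Hermite component of degree $j$ of $Q$ is that of $q$ multiplied by
  $(\Diff_\lambda - \Diff_{\lambda'}) g_j$, where $g_j(\mu) := (\mu/\lambda_0)^j$.
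  This factor is zero for $j \leq 2r$.
  For $j > 2r$ its absolute value is at most $CN^4 n^{-2r} = CN^{-12}$.
  Hence $\EE \, Q(W)^2 \leq CN^{-24}$ and $\PP(|Q(W)| \geq 1/N) \leq CN^{-22}$.
  So in the null case, the first test accepts with probability at most $CN^{-22}$.

  In the planted case, $\EE \, Q(T^{(1)}) = \Diff_\lambda G - \Diff_{\lambda'} G$.
  Taylor's theorem and Lemma~\ref{lem:Gaussian} give
  $|\Diff_{\lambda'} G - G''(0)| \leq C \lambda' N^{3/2} = CN^{-1/2}$.
  If (i) holds, we thus have $|\EE \, Q(T^{(1)})| \geq 4/N$.
  Since $|Q| \leq CN^4$, this implies $\PP(|Q(T^{(1)})| \geq 3/N) \geq cN^{-5}$.
  The first test then accepts with probability at least $N^{-6}$.

  \medskip\noindent
  \textbf{Step~3 (A test for (ii)):}
  For each $b \in \{1,\dots,D\}$ and $|i| \leq r$, carry out Step~1 with
  $\rho = i\lambda/\lambda_0$ and run $\mathcal{B}$ on the resulting tensor.
  The second test accepts if, in one of these runs, a listed point $x$
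  satisfies $|\langle v,x_b\rangle| > R$.
  If (ii) holds, this has probability at least $N^{-2}/D \geq N^{-6}$ in the planted case.
  In the null case, the list is independent of $v$.
  As $|x_b|^2 \leq n/4$, Hoeffding's inequality bounds the acceptance probability by
  $Cm \exp(-2R^2/n) \leq N^{-22}$.

  The test that accepts whenever one of our two tests accepts
  satisfies the assumptions of Lemma~\ref{lem:Amplify}.
\end{proof}

\subsection{Proof of Part (c) of Theorem~\ref{thm:Main}}

We will run $A = A_{d,m}$ also on functions outside of $\Ball_d^\sigma$.
We therefore let it return zero whenever it is about to exceed its bounds on time or samples,
to sample outside of $\Omega$, or to perform an undefined operation.
Put $K := n^{a+4+\lceil\sigma\rceil}$. For $h \in C(\Omega)$, define
\begin{equation}\label{eq:Loss}
  \Loss(h) := \EE \min\big\{ 1, \ |h(x) - K \cdot A(h/K)(x)| \big\} ,
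\end{equation}
where the expectation is over the randomness of $A$ and an independent uniform point $x \in \Omega$.

\medskip\noindent
\textbf{Step~1 (A chain of random functions):}
Let $\eta := N^{-3}$, and let $J$ be the least integer with $(1+\eta)^J \geq N$.
Put $s_j := (1+\eta)^{j-J}$. Then
\[
  s_0 \leq 1/N, \qquad s_J = 1, \qquad \eta J \leq C \ln N, \qquad
  \sum_{j=1}^J \eta \, s_{j-1} \leq 1 .
\]
For $1 \leq j \leq J$, define random functions $Z_j^+$ and $Z_j^-$ as follows.
For each $0 < |i| \leq r$, we let
\[
  Z_j^\pm = s_{j-1} \cdot i\lambda \cdot \Phi_u
  \qquad \text{with probability } \eta \, \lambda^{-2} c_i^\pm ,
\]
where $u$ is drawn afresh. With the remaining probability, $Z_j^\pm = 0$.
This is well defined since $\eta\lambda^{-2} \leq N^{-2}$.
All of these functions are independent of each other and of $W$. Finally, set
\[
  h_j := \sum_{l \leq j} Z_l^- + \sum_{l > j} Z_l^+ + s_j P_W
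  \qquad (0 \leq j \leq J) .
\]

\medskip\noindent
\textbf{Step~2 (The scheme recovers $h_0$):}
By \eqref{eq:Norms},
\[
  \EE \, \|h_0\|_{B^\sigma}
  \leq C n^{1+\sigma/2} \Big( \lambda^{-1} \ln^D n \sum_{j=1}^J \eta s_{j-1} + s_0 N^{1/2} \Big)
  \leq C n^{a+3+\sigma/2} \ln^D n .
\]
This is $o(K)$, so $h_0/K \in \Ball_d^\sigma$ with probability $1 - o(1)$.
By \eqref{eq:Exponent} and \eqref{eq:ChoiceOfK},
\begin{equation}\label{eq:Start}
  \EE \, \Loss(h_0) \leq o(1) + K \cdot C_0 (Dn)^{C_0} \, n^{-\alpha k} = o(1) .
\end{equation}

\medskip\noindent
\textbf{Step~3 (No scheme recovers $h_J$):}
Write $y(x) := x_1 \otimes \dots \otimes x_D$.
Condition on the $Z_l^-$ and on the randomness of $A$.
An evaluation of $h_J$ at $x'$ then reveals exactly the number $\langle W, y(x') \rangle$.
Let $Y \subset \R^N$ be the span of the $y(x')$ over all sampling points $x'$,
and let $\Pi$ be the orthogonal projection onto $Y$.
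Each sampling point is determined by the earlier answers.
Hence, by induction on the number of samples, the answers determine $Y$ and $\Pi W$,
and given the answers, $(I-\Pi)W$ is standard Gaussian on $Y^\perp$.

Given the answers and the independent point $x$ in \eqref{eq:Loss},
the error $h_J(x) - K \cdot A(h_J/K)(x)$ is therefore normally distributed with variance
\[
  N^{-1} |y(x)|^2 - N^{-1} |\Pi y(x)|^2 .
\]
The first term equals $\prod_b |x_b|^2/n$ and tends to $12^{-D}$ in probability.
The second has expectation at most $m/N = 1/n$,
since $\EE \, y(x) y(x)^\top = 12^{-D} I$ and $\dim Y \leq m$.
So the variance is at least $13^{-D}$ with probability $1 - o(1)$.
A normal variable with standard deviation at least $s$ has absolute value at least $s/2$
with probability at least $\frac12$, whatever its mean. We conclude that
\begin{equation}\label{eq:End}
  \EE \, \Loss(h_J) \geq \tfrac15 \cdot 13^{-D/2} .
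\end{equation}

\medskip\noindent
\textbf{Step~4 (One step of the chain):}
Let $H_j := \sum_{l<j} Z_l^- + \sum_{l>j} Z_l^+$, so that
\[
  h_{j-1} = H_j + Z_j^+ + s_{j-1} P_W ,
  \qquad
  h_j = H_j + Z_j^- + s_{j-1} P_{(1+\eta)W} .
\]
With $H_j$, $W$, and $u$ independent, define
\begin{align*}
  G_j(\mu)             & := \EE \, \Loss\big( H_j + s_{j-1} P_{W + \mu\phi_u} \big), \\
  \widetilde{G}_j(\mu) & := \EE \, \Loss\big( H_j + s_{j-1} (P_W + \mu\Phi_u) \big), \\
  \overline{G}_j(\mu)  & := \EE \, \Loss\big( H_j + s_{j-1} (P_{(1+\eta)W} + \mu\Phi_u) \big) .
\end{align*}
By the definition of $Z_j^\pm$,
\begin{align*}
  \EE \, \Loss(h_{j-1})
  & = \widetilde{G}_j(0) + \eta\lambda^{-2} \sum_{0<|i|\leq r}
      c_i^+ \big( \widetilde{G}_j(i\lambda) - \widetilde{G}_j(0) \big) , \\
  \EE \, \Loss(h_j)
  & = \overline{G}_j(0) + \eta\lambda^{-2} \sum_{0<|i|\leq r}
      c_i^- \big( \overline{G}_j(i\lambda) - \overline{G}_j(0) \big) .
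\end{align*}
Apply Lemma~\ref{lem:Gaussian} to $T \mapsto \EE \, \Loss(H_j + s_{j-1}(P_T + \mu\Phi_u))$.
This gives $|\overline{G}_j(\mu) - \widetilde{G}_j(\mu)| \leq 6\eta N$ for every $\mu$.
For $\mu = 0$ it gives, more precisely,
$\overline{G}_j(0) - \widetilde{G}_j(0) = \eta \, G_j''(0) + \CalO(\eta^2 N)$.
Since $c_i = c_i^+ - c_i^-$ and $\eta N \lambda^{-2} \leq 1/N$, we obtain, uniformly in $j$,
\[
  \EE \, \Loss(h_j) - \EE \, \Loss(h_{j-1})
  = \eta \cdot \big( G_j''(0) - \Diff_\lambda \widetilde{G}_j + \CalO(1/N) \big) .
\]
Let $G := \frac1J \sum_j G_j$ and $\widetilde{G} := \frac1J \sum_j \widetilde{G}_j$.
We sum over $j$ and use \eqref{eq:Start}, \eqref{eq:End}, and $\eta J \leq C \ln N$.
The result is
\begin{equation}\label{eq:Gap}
  G''(0) - \Diff_\lambda \widetilde{G} \geq c / \ln N .
\end{equation}

\medskip\noindent
\textbf{Step~5 (Completing the proof):}
Consider the following algorithm $\mathcal{B}$.
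On input $T \in \R^N$, it draws $j \in \{1,\dots,J\}$ uniformly, and then draws $H_j$.
It performs the experiment in \eqref{eq:Loss} once, for $h = H_j + s_{j-1} P_T$.
It returns the observed value of the minimum and the list of all points where $h$ was evaluated,
including the test point $x$.
Since $J \leq C N^3 \ln N$, each evaluation of $h$ takes polynomial time,
and so does $\mathcal{B}$.
The function $G$ from Step~4 is the one associated with $\mathcal{B}$
in Proposition~\ref{prop:Criterion}.

Couple the run of $\mathcal{B}$ on $W + \mu\phi_u$ with the experiment defining
$\widetilde{G}(\mu)$, by using the same $j$, $H_j$, $W$, $u$, $x$, and randomness of $A$.
By \eqref{eq:Aligned}, the two agree unless the list of $\mathcal{B}$
contains a point aligned with $u$.
Hence $|G(\mu) - \widetilde{G}(\mu)| \leq \omega(\mu)$.

Suppose that condition (ii) of Proposition~\ref{prop:Criterion} fails for some large $n$. Then
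\[
  |\Diff_\lambda G - \Diff_\lambda \widetilde{G}| \leq C \lambda^{-2} N^{-2} \leq C/N ,
\]
and \eqref{eq:Gap} shows that condition (i) holds.
Thus Proposition~\ref{prop:Criterion} applies, and $\TPCA(k,a)$ can be solved in polynomial time.
\hfill$\square$

\appendix

\section{Postponed technical proofs}\label{sec:Appendix}

\subsection{Proof of Lemma~\ref{lem:Discretization}}\label{sub:DiscretizationProof}

Here $C$ is an absolute constant, and we read $0/0$ as $0$.
Since $\Delta(X) \leq 1$, we may assume $n \geq \max\{L,2\}$.

\medskip\noindent
\textbf{Step~1 (Symmetrization):}
Let $Y = (y^1,\dots,y^n)$ be an independent copy of $X$.
Every $h \in \Hull_L$ satisfies $|h| \leq 1$, and therefore
\[
  \EE \, \big| \|h\|_Y - \|h\|_2 \big|
  \leq \frac{\EE \, \big| \|h\|_Y^2 - \|h\|_2^2 \big|}{\|h\|_2}
  \leq \frac{\|h^2\|_2}{\sqrt{n} \, \|h\|_2}
  \leq n^{-1/2} .
\]
With independent uniform signs $\eps_i$, put
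\[
  S(g) := \big( \|g\|_X^2 + \|g\|_Y^2 \big)^{1/2} ,
  \qquad
  Z(g) := \frac1n \sum_{i=1}^n \eps_i \big( g(z^i) - g(y^i) \big) .
\]
We have $\big| \|h\|_X - \|h\|_Y \big| \leq \big| \|h\|_X^2 - \|h\|_Y^2 \big| / S(h)$,
and $S$ does not change when $z^i$ and $y^i$ are exchanged. Hence
\begin{equation}\label{eq:Symmetrization}
  \EE \, \Delta(X) \leq n^{-1/2} + \EE \sup_{h \in \Hull_L} \frac{|Z(h^2)|}{S(h)} .
\end{equation}
From now on we fix $X$ and $Y$, and consider all functions only on these $2n$ points.
The variable $Z(g)/S(g)$ is bounded by $\sqrt2$ and is subgaussian with variance proxy $2/n$.
So for every finite set $\mathcal{G}$ of functions,
\begin{equation}\label{eq:Maximal}
  \EE_\eps \max_{g \in \mathcal{G}} \frac{|Z(g)|}{S(g)}
  \leq 2 \sqrt{\ln(2|\mathcal{G}|)/n} .
\end{equation}

\medskip\noindent
\textbf{Step~2 (Nets):}
We use Maurey's empirical method.
Let $1 \leq l \leq l_0 := \lceil \log_2 n \rceil$ and $h \in \Hull_L$.
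Draw $\lceil C 4^l \ln n \rceil$ cosines independently according to the weights
in a convex representation of $h$.
By Hoeffding's inequality and a union bound, their average is within $2^{-l-2}$ of $h$
on all $2n$ points, with positive probability.
Reduce their parameters modulo $2\pi$ and round them to multiples of $2^{-l-2}/(L+1)$.
This gives a function $\widetilde{h}$ with $|h - \widetilde{h}| \leq 2^{-l-1}$.
Then $h_l := \operatorname{sign}(\widetilde{h}) \cdot (|\widetilde{h}| - 2^{-l-1})^+$ satisfies
\[
  |h_l| \leq |h| \qquad \text{and} \qquad |h - h_l| \leq 2^{-l} .
\]
Both inequalities also hold for $h_0 := 0$.
There are at most $(C 2^l L)^{L+1}$ rounded cosines.
Thus, as $h$ varies, $h_l$ ranges over at most $\exp(C 4^l L \ln^2 n)$ functions.

\medskip\noindent
\textbf{Step~3 (Chaining):}
The differences $g_l := h_l^2 - h_{l-1}^2$ satisfy $|g_l| \leq 6 \cdot 2^{-l} |h|$,
and hence $S(g_l) \leq 6 \cdot 2^{-l} S(h)$.
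Likewise, $S(h^2 - h_{l_0}^2) \leq 2 S(h)/n$.
Write $h^2 = (h^2 - h_{l_0}^2) + \sum_{l=1}^{l_0} g_l$,
and apply \eqref{eq:Maximal} to the set of all possible $g_l$, for each $l$. This yields
\[
  \EE_\eps \sup_{h \in \Hull_L} \frac{|Z(h^2)|}{S(h)}
  \leq \frac3n + C \sum_{l=1}^{l_0} 2^{-l} \sqrt{\frac{4^l L \ln^2 n}{n}}
  \leq C \sqrt{\frac{L}{n}} \, \ln^2 n .
\]
In view of \eqref{eq:Symmetrization}, the lemma follows.
\hfill$\square$

\subsection{Other function classes}\label{sub:OtherClasses}

\textbf{ReLU networks.}
Let $\mathcal{R}_d$ consist of the functions $\int (\langle w,x\rangle + b)^+ \, d\nu(w,b)$ on $\Omega_d$,
where $\nu$ is a signed measure of total variation at most $1$
on $\{ \|w\|_{\ell^1} + |b| \leq 1 \}$.
There is an absolute constant $C$ with
\[
  (Cd)^{-1} \, \Ball_d^2 \; \subset \; \mathcal{R}_d \; \subset \; C d^{5/4} \, \Ball_d^{1/2} .
\]
For the second inclusion, extend $t^+$ from $[-1,1]$ to a continuous, compactly supported,
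piecewise linear function. Its Fourier transform is $\CalO((1+|t|)^{-2})$,
so Lemma~\ref{lem:Cutoff} applies with $\sigma = \frac12$.
For the first, write $\cos(2\pi\langle x,\xi\rangle + \vartheta) = g(\langle w,x\rangle)$
with $w = \xi/\|\xi\|_{\ell^1}$. For $|t| \leq \frac12$ we have
\[
  g(t) = g(-\tfrac12) + g'(-\tfrac12) \, (t+\tfrac12)^+ + \int_{-1/2}^{1/2} g''(s) \, (t-s)^+ \, ds ,
\]
and $|g|$, $|g'|$, $|g''|$ are bounded by $C d (1+|\xi|)^2$.
Powers of $d$ do not affect \eqref{eq:Exponent}.
Hence the conclusions of Theorem~\ref{thm:Main} about the two exponents
also hold for $\mathcal{R}_d$.

\medskip\noindent
\textbf{A Wiener-type class.}
The class in \cite{Krieg} consists of the periodic functions with
$\sum_{\xi \in \Z^d} |\widehat{f}(\xi)| \max\{1, \ln \|\xi\|_{\ell^\infty}\} \leq 1$.
Real and imaginary parts can be treated separately, so let $f$ be real.
As in Section~\ref{sub:UpperProof}, we have $h_f \in \Hull_L$ for every number $\ell$ of digits.
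For $\eps \in (0,1)$, the coefficients with $\|\xi\|_{\ell^\infty} > e^{1/\eps}$
have total mass at most $\eps$. Hence
\[
  |f(x) - h_f(z(x))| \leq 2\eps + \pi d \, e^{1/\eps} \, 2^{-\ell} \leq 3\eps
\]
for some $\ell = \CalO(\eps^{-1} + \ln d)$.
Proposition~\ref{prop:Decoder} and Lemma~\ref{lem:Discretization} now give
the $L^2$ error $\CalO(\eps)$, uniformly over the class,
in time polynomial in $d$ and $1/\eps$.

\end{document}
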